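\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Optimal transference of stability to random discrete structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Samotij proved that a robust stability theorem for an $N$-vertex hypergraph whose edges are evenly spread at scale $p$ is inherited by a $q$-random set of vertices once $q/p$ is a large enough constant. We determine how large this ratio must be. Allow an error $\eps$ in sizes and distances and an error $\eta$ in the proportion of edges. If there are at most $\exp(c\eps^2qN)$ extremal configurations, then the random set inherits the dense statement, with the same parameters, as soon as $q \geq Cp/\eta^2$. For an arbitrary family of extremal configurations, the right condition is $q \geq Cp/(\eps\eta)^2$, with a proviso for $q > \eps/4$ that cannot be omitted. Both conditions are best possible up to the constant $C$. We also identify the exponential rate of the failure probability, and we derive the counting version of the K{\L}R conjecture for every graph.
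\end{abstract}

\section{Introduction}

A stability theorem says that a nearly largest set avoiding some configuration must resemble an extremal example. The prototype is due to Erd\H{o}s and Simonovits~\cite{Si}: an $F$-free graph with almost the maximum number of edges is almost $(\chi(F)-1)$-partite.

Conlon and Gowers~\cite{CoGo} and Schacht~\cite{Sc} showed how to carry extremal theorems over to sparse random sets. Conlon and Gowers could also carry over stability theorems, under a balancedness assumption that was then removed by Samotij~\cite{Sa}. Let $m_2(F)$ be the maximum of $(e(F')-1)/(v(F')-2)$ over all $F' \subseteq F$ with at least three vertices. Call a graph \emph{$t$-far from $r$-partite} if at least $t$ edges have to be deleted to make it $r$-partite.

\begin{thm}[\cite{Sa}]
\label{thm:Samotij}
Let $F$ be a graph of maximum degree at least two, let $r = \chi(F)-1$, and let $\delta > 0$. There are $\eps, b, C > 0$ such that, for large $n$ and $q \geq Cn^{-1/m_2(F)}$, with probability at least $1 - \exp(-bn^2q)$, no $F$-free subgraph of $G(n,q)$ with at least $(1 - 1/r - \eps)\binom{n}{2}q$ edges is $\delta n^2q$-far from $r$-partite.
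\end{thm}

This is an instance of the main theorem of that paper, \cite[Theorem~3.4]{Sa}. There one is given a $k$-uniform hypergraph $H$ on a set $V$ of $N$ vertices and a family $\B$ of extremal subsets of $V$. One assumes that the edges of $H$ are evenly spread at some scale $p$, a condition called $(K,p)$-boundedness. One also assumes that $\log|\B| = o(pN)$ and that every large set far from $\B$ spans a positive proportion of the edges. The theorem provides $\xi, b, C > 0$ such that, for $q \geq Cp$ and with probability at least $1 - \exp(-bqN)$, every large subset of the $q$-random set $V_q$ that is far from $\B$ spans at least $\xi q^k|H|$ edges.

Several strengthenings have appeared since. The container method of Balogh, Morris, and Samotij~\cite{BaMoSa} and of Saxton and Thomason~\cite{SaTh} gives, under maximum degree conditions, a qualitative version in which the size of $\B$ plays no role. The strongest general results known to us are the dense model theorems of Allen, B\"ottcher, Lada, and Mergoni Cecchelli~\cite{AlBoLaMe} and of Nenadov~\cite{Ne}. They show that if $\B$ is small, then $\xi$ may be taken within any fixed $\eta$ of its value in the dense setting. These theorems are qualitative in $\eta$, and the constant $C$ that comes out of the proof in~\cite{Ne} is at least exponential in $1/\eta$. In another direction, Lee, Lee, and Seo~\cite{LeLeSe} proved that, under an additional balancedness assumption, the threshold in Schacht's theorem is sharp. Their argument does not locate it.

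In this paper, we find the optimal form of Samotij's theorem. Suppose that sizes and distances are to be preserved up to an error $\eps$, and the proportion of edges up to an error $\eta$. For fixed $k$ and $K$, we prove the following.
\begin{itemize}
\item If $\log |\B| \leq c\eps^2qN$, then $q \geq Cp/\eta^2$ suffices.
\item If $\B$ is arbitrary, then $q \geq Cp/(\eps\eta)^2$ suffices. When $q > \eps/4$, we need the dense statement to hold for weighted sets, and this requirement cannot be omitted.
\item Both bounds on $q$, the bound on $|\B|$, and the failure probability $\exp(-c\eps^2qN)$ are best possible up to the constants $c$ and $C$.
\item For small $\B$, the exponential rate of the failure probability is given by an entropy minimisation problem. The resulting upper bound on the probability holds for all $\B$.
\end{itemize}
One might have hoped for an error $O(\sqrt{p/q})$ in all parameters and for every $\B$. This is true for small families but false in general, where the correct order is $(p/q)^{1/4}$. The precise statements are Theorems~\ref{thm:main}, \ref{thm:optimal}, and~\ref{thm:rate}.

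Like~\cite{CoGo, AlBoLaMe}, we obtain dense models by convex duality. We then use the contraction principle for random signs in place of polynomial approximation. Bender and Krauthgamer~\cite{BeKr} recently used this combination to find the sample complexity of dense Max-Cut; see also Nenadov and Verlinde~\cite{NeVe}, and the work of Bei and Wu~\cite{BeWu} on random restrictions and dense constraint satisfaction problems. Dense instances correspond to $p = \Theta(1/N)$. To treat all bounded hypergraphs, we add a symmetrisation that allows the test functions to depend on the random set, and a sampling argument in the spirit of Maurey's empirical method. Sampling is also central to~\cite{Ne}. Arbitrary families $\B$ are handled by a separate convexity argument.

\subsection{New results}

We describe two consequences here and prove them in Section~\ref{sec:new}. In both, $F$ is a graph of maximum degree at least two that has no isolated vertices.

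\subsubsection{Graphs}

Let $N_F$ be the number of copies of $F$ in $K_n$. All the real parameters in the following refinement of Theorem~\ref{thm:Samotij}, except for $c$ and $C$, may depend on $n$.

\begin{thm}
\label{thm:graphs}
For every $F$ and $r \geq 1$, there are $c, C > 0$ such that the following holds for all $\alpha, \delta, \xi \in [0,1]$ and $\eps \in (0,1]$. Suppose that every $n$-vertex graph that has at least $\alpha\binom{n}{2}$ edges and is $\delta\binom{n}{2}$-far from $r$-partite contains at least $\xi N_F$ copies of $F$. If
\[
C\eps^{-2}n^{-1/m_2(F)} \leq q \leq 1,
\]
then with probability at least $1 - \exp(-c\eps^2n^2q)$, every subgraph of $G(n,q)$ that has at least $(\alpha+\eps)\binom{n}{2}q$ edges and is $(\delta+\eps)\binom{n}{2}q$-far from $r$-partite contains at least $(\xi-\eps)q^{e(F)}N_F$ copies of $F$.
\end{thm}

Our optimality results concern the class of all bounded hypergraphs. We do not claim that the factor $\eps^{-2}$ is optimal for a particular graph $F$.

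\subsubsection{The counting K{\L}R conjecture}

Take disjoint $n$-element sets $V_i$, $i \in V(F)$. Let $\G(F,n,m,\eps)$ be the family of graphs obtained by placing, for each $ij \in E(F)$, exactly $m$ edges between $V_i$ and $V_j$ so that
\[
(1-\eps)\frac{m}{n^2} \leq \frac{e(A,A')}{|A||A'|} \leq (1+\eps)\frac{m}{n^2}
\]
for all $A \subseteq V_i$ and $A' \subseteq V_j$ with at least $\eps n$ elements. A copy of $F$ is \emph{canonical} if each vertex $i$ is mapped to $V_i$. The following statement was conjectured by Gerke, Marciniszyn, and Steger~\cite{GeMaSt}.

\begin{thm}
\label{thm:KLR}
For every $F$ and all $\beta, \delta \in (0,1)$, there are $\eps, C > 0$ such that if $Cn^{2-1/m_2(F)} \leq m \leq n^2$, then at most $\beta^m\binom{n^2}{m}^{e(F)}$ graphs in $\G(F,n,m,\eps)$ have fewer than $(1-\delta)(m/n^2)^{e(F)}n^{v(F)}$ canonical copies of $F$.
\end{thm}

This was known for $K_3$~\cite{GeMaSt} and $K_4$~\cite{Ve}, and for all $F$ with $1-\delta$ replaced by a small constant~\cite{SaTh}. A version for subgraphs of $G(n,q)$ was proved in~\cite{CoGoSaSc} for strictly balanced $F$ and in~\cite{AlBoLaMe} in general. In~\cite{Ne}, Nenadov mentions an unpublished paper of his on the strong counting K{\L}R conjecture. We have not seen it and make no claim of priority for Theorem~\ref{thm:KLR}.

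\subsection{Notation}

Throughout, $H$ is a $k$-uniform hypergraph with $k \geq 2$, vertex set $V$ of size $N$, and $|H| \geq 1$ edges. We write $H[U]$ for the subhypergraph induced by $U$ and $\one_U$ for the indicator function of $U$. The set $V_q$ contains each vertex independently with probability $q$. For $f, g \in \R^V$ and $T \subseteq V$, let $f(T) = \sum_{v \in T}f(v)$, $\ip{f}{g} = \sum_v f(v)g(v)$, and $f^+ = \max\{f,0\}$. Products and inequalities of functions are pointwise. Let
\[
H(f) = \sum_{e \in H}\prod_{u \in e}f(u) \quad\text{and}\quad \nabla H(f)(v) = \sum_{e \in H \colon v \in e}\ \prod_{u \in e \setminus \{v\}}f(u),
\]
so that $H(\one_W/q) = q^{-k}|H[W]|$. The letter $\sigma$ always denotes a uniformly random element of $\{-1,1\}^V$, independent of everything else. Logarithms are natural.

\subsection{Outline}

Section~\ref{sec:prelim} collects standard tools. In Section~\ref{sec:main}, we state the main theorems and the dense model lemma behind them. The lemma is proved in Section~\ref{sec:lemma} and the transference theorems in Section~\ref{sec:proofs}. Section~\ref{sec:optimal} contains the constructions that show optimality, and Section~\ref{sec:new} the proofs of Theorems~\ref{thm:graphs} and~\ref{thm:KLR}.

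\section{Preliminaries}
\label{sec:prelim}

\subsection{Bounding large deviations}

For $0 < q < 1$ and $x \in [0,1]$, let $i_q(x) = x\log\frac{x}{q} + (1-x)\log\frac{1-x}{1-q}$. This function is convex and nonnegative, and it vanishes at $q$. The next lemma is a form of Marton's coupling argument~\cite{Ma}.

\begin{lemma}
\label{lemma:coupling}
Let $0 < q < 1$, $q \leq s \leq 1$, and $t > 0$. Suppose that $\E \subseteq \P(V)$ satisfies $P(V_q \in \E) \geq e^{-t}$. Then there are random sets $X \in \E$ and $Y$, with $Y$ distributed as $V_s$, such that $\sum_v i_q(P(v \in X)) \leq t$ and
\[
\Ex|X \setminus Y| \leq
\begin{cases}
2\sqrt{tqN} & \text{if $s = q$ and $t \leq qN$},\\
t/\log(s/q) & \text{if $s > q$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $X$ be $V_q$ conditioned on $\E$. Order $V$, and let $\pi_v$ be the conditional probability that $v \in X$ given the status of the earlier vertices. The chain rule for relative entropy gives $\sum_v \Ex\, i_q(\pi_v) = -\log P(V_q \in \E) \leq t$. The first assertion follows by convexity.

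Generate $X$ from independent uniform variables $\omega_v \in [0,1]$ by putting $v$ in $X$ when $\omega_v < \pi_v$, and let $Y = \{v \colon \omega_v < s\}$. Then $\Ex|X \setminus Y| = \sum_v \Ex(\pi_v - s)^+$. For every $\lambda > 0$, we have $i_q(x) \geq \lambda x - \log(1-q+qe^\lambda) \geq \lambda x - q(e^\lambda-1)$, and hence
\[
\lambda\,\Ex|X \setminus Y| \leq t + N\big(q(e^\lambda-1) - \lambda s\big)^+.
\]
In the first case, take $\lambda = \sqrt{t/(qN)}$ and use $e^\lambda - 1 - \lambda \leq \lambda^2$. In the second, take $\lambda = \log(s/q)$, for which the last term vanishes.
\end{proof}

\subsection{Random signs and nets}

We use the usual maximal inequality and the contraction principle of Ledoux and Talagrand; see~\cite[Section~2.5 and Chapter~11]{BoLuMa}.

\begin{lemma}
\label{lemma:signs}
Let $\G \subseteq \R^V$ be nonempty and compact.
\begin{enumerate}[(i)]
\item If $\G$ is finite, then $\Ex\max_{g \in \G}|\ip{\sigma}{g}| \leq \sqrt{2\log(2|\G|)}\,\max_{g \in \G}\|g\|_2$.
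\item For every $D \subseteq V$, we have $\Ex\max_{g \in \G}\ip{\sigma\one_D}{g^+} \leq \Ex\max_{g \in \G}\ip{\sigma\one_D}{g}$.
\end{enumerate}
\end{lemma}

The next lemma is the dual Sudakov inequality of Pajor and Tomczak-Jaegermann~\cite{PaTo}. We recall Talagrand's short proof.

\begin{lemma}
\label{lemma:net}
Let $\|\cdot\|$ be a seminorm on $\R^V$, let $\gamma$ be a standard Gaussian vector, and let $\ell, \rho > 0$ with $\Ex\|\gamma\| \leq \ell$. There is a set $\cN \subseteq [0,1]^V$ of size at most $2\exp(8\ell^2N/\rho^2)$ such that every $f \in [0,1]^V$ satisfies $\|f-z\| \leq \rho$ for some $z \in \cN$.
\end{lemma}

\begin{proof}
The symmetric set $A = \{u \colon \|u\| \leq 2\ell\}$ has Gaussian measure at least $1/2$, so $x + A$ has measure at least $\frac12\exp(-\|x\|_2^2/2)$. If the points of $\cN \subseteq [0,1]^V$ are at pairwise distances exceeding $\rho$, then the sets $(4\ell/\rho)z + A$, $z \in \cN$, are disjoint. Thus $|\cN| \leq 2\exp(8\ell^2N/\rho^2)$, and a maximal such $\cN$ is as required.
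\end{proof}

\subsection{Weak regularity}

The following result of Frieze and Kannan is needed only for Theorem~\ref{thm:KLR}.

\begin{lemma}[\cite{FrKa}]
\label{lemma:FK}
For every $\gamma > 0$, there is a $J$ with the following property. For all finite sets $V_1$, $V_2$ and every $f \colon V_1 \times V_2 \to [0,1]$, there are partitions of $V_1$ and $V_2$ into at most $J$ parts each such that the function $g$ obtained by averaging $f$ over each product of parts satisfies $|(f-g)(A \times A')| \leq \gamma|V_1||V_2|$ for all $A \subseteq V_1$ and $A' \subseteq V_2$.
\end{lemma}

\section{Main results}
\label{sec:main}

Since our bounds are explicit, we work with a single hypergraph $H$ and a single, possibly empty, family $\B \subseteq \P(V)$.

\begin{dfn}
\label{dfn:bounded}
Let $K > 0$ and $1/N \leq p \leq 1$. We say that $H$ is \emph{$(K,p)$-bounded} if
\[
\sum_{v \in V}\ \sum_{e,e' \in H \colon v \in e \cap e'}p^{1-|e \cap e'|} \leq K\frac{|H|^2}{N}.
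\]
\end{dfn}

In the notation of~\cite{Sa, Sc}, the left-hand side is $p^{2-2k}\mu_{k-1}(H,p)$, so this is just one of the inequalities assumed there. The left-hand side is at least $\sum_v \deg(v)^2 \geq k^2|H|^2/N$. Hence $K \geq k^2$ and $KpN \geq 4$.

\begin{dfn}
A function $f \colon V \to [0,\infty)$ is an \emph{$(\alpha,\delta,\xi)$-counterexample} if
\[
f(V) \geq \alpha N, \qquad f(V \setminus B) \geq \delta N \text{ for every $B \in \B$}, \qquad\text{and}\qquad H(f) < \xi|H|.
\]
We say that $H$ is \emph{$(\alpha,\delta,\xi)$-stable} if no indicator function is such a counterexample, and \emph{fractionally $(\alpha,\delta,\xi)$-stable} if no $f \colon V \to [0,1]$ is.
\end{dfn}

\begin{thm}
\label{thm:main}
There are absolute constants $c, C > 0$ such that the following holds. Let $\alpha, \delta, \xi \in [0,1]$ and $\eps, \eta \in (0,1]$. Let $H$ be $(K,p)$-bounded and $(\alpha,\delta,\xi)$-stable, and let $CkKp/\eta^2 \leq q \leq 1$. Assume that at least one of the following conditions holds:
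\begin{enumerate}[(a)]
\item $k\log(2|\B|+2) \leq c\eps^2qN$;
\item $q \geq CKp/(\eps\eta)^2$, and either $q \leq \eps/4$ or $H$ is fractionally $(\alpha,\delta,\xi)$-stable.
\end{enumerate}
Then with probability at least $1 - \exp(-c\eps^2qN)$, every $W \subseteq V_q$ with $|W| \geq (\alpha+\eps)qN$ and $|W \setminus B| \geq (\delta+\eps)qN$ for all $B \in \B$ satisfies
\[
|H[W]| \geq (\xi-\eta)q^k|H|.
\]
\end{thm}

\begin{remark}
The hypotheses of~\cite[Theorem~3.4]{Sa} say that for every $\delta > 0$ there is an $\eps_0 > 0$ such that all late members of the given sequence of hypergraphs are $(\alpha-\eps_0, \delta/2, \eps_0)$-stable. They also give $pN \to \infty$ and $\log|\B| = o(pN)$. That theorem therefore follows from case~(a) with $\eps = \eta = \min\{\eps_0,\delta\}/2$. Moreover, considering the set $\{v \colon f(v) \geq \gamma\}$ shows that an $(\alpha,\delta,\xi)$-stable hypergraph is fractionally $(\alpha+\gamma, \delta+\gamma, \gamma^k\xi)$-stable for every $\gamma > 0$. So case~(b) gives the same conclusion, for all $Cp \leq q \leq 1$, with no assumption on $|\B|$.
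\end{remark}

The conditions in Theorem~\ref{thm:main} cannot be relaxed, even if one only wants $W$ to span a single edge.

\begin{thm}
\label{thm:optimal}
There are absolute constants $K, c_0, C_0 > 0$ such that for all $\eps, \eta \in (0,c_0]$, and in each of the settings
\begin{enumerate}[(i)]
\item $q \geq c_0p/\eta^2$ and $|\B| = 1$,
\item $q \geq c_0p/(\eps\eta)^2$ and $1 \leq |\B| \leq \exp(C_0\eps^2qN)$,
\end{enumerate}
there are $p$, $\delta$, $q \leq \eps/4$, and arbitrarily large $3$-uniform hypergraphs $H$ with families $\B$ for which the following holds. The hypergraph $H$ is $(K,p)$-bounded and fractionally $(0,\delta,2\eta)$-stable, and yet with probability tending to $1$ as $N \to \infty$, the set $V_q$ contains an independent set $W$ with $|W \setminus B| \geq (\delta+\eps)qN$ for all $B \in \B$.
\end{thm}

In Section~\ref{sec:optimal}, we also show that the proviso in~(b) is needed and that the exponent $\eps^2qN$ has the right order. For fixed errors, this exponent can be determined more precisely. Let
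\begin{align*}
R_q(\alpha,\delta,\xi) &= -\frac{1}{qN}\log P\big(\one_W/q \text{ is an $(\alpha,\delta,\xi)$-counterexample for some } W \subseteq V_q\big),\\
\Phi_q(\alpha,\delta,\xi) &= \inf_f \frac{1}{qN}\sum_{v \in V}i_q\big(q\max\{f(v),1\}\big),
\end{align*}
where $f$ ranges over the $(\alpha,\delta,\xi)$-counterexamples with $f \leq 1/q$, and $\inf\emptyset = \infty$. A variational formula of the same kind for lower tails of $|H[V_q]|$ was proved by Kozma and Samotij~\cite{KoSa}.

\begin{thm}
\label{thm:rate}
For all $k$, $K$, $L \geq 1$, and $\eps \in (0,1]$, there is a $C$ such that the following holds whenever $H$ is $(K,p)$-bounded and $Cp \leq q < 1$. For every $\B$ and all real $\alpha, \delta, \xi$, writing $\Phi = \Phi_q(\alpha,\delta,\xi)$,
\[
R_q(\alpha+\eps, \delta+\eps, \xi-\eps) \geq \min\{\Phi, L\} - \eps.
\]
If moreover $\Phi \leq L$ and $\log(|\B|+1) \leq qN/C$, then
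\[
R_q(\alpha-\eps, \delta-\eps, \xi+\eps) \leq \Phi + \eps.
\]
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:rate} are derived from a dense model lemma with a square-root error. For $\mu \colon V \to [0,\infty)$, define a seminorm on $\R^V$ by
\[
\|u\|_{H,\mu} = \max\big\{|\ip{u}{\nabla H(h)}| \colon 0 \leq h \leq \mu\big\},
\]
and write $\|u\|_H$ when $\mu \equiv 1$. For all $f, z \in \R^V$,
\begin{equation}
\label{eq:path}
H(f) - H(z) = \int_0^1\ip{f-z}{\nabla H(\theta f + (1-\theta)z)}\,d\theta.
\end{equation}
Since $\nabla H$ is nonnegative on $[0,1]^V$, it follows that for $f, z \in [0,1]^V$,
\begin{equation}
\label{eq:compare}
|H(f) - H(z)| \leq \|f-z\|_H, \quad\text{and}\quad H(f) \leq H(z) + \|w-z\|_H \text{ whenever } f \leq w.
\end{equation}

\begin{dfn}
Let $H$ be $(K,p)$-bounded and fix a nonempty family $\T \subseteq \P(V)$. For $p \leq q \leq 1$, let
\[
\tau_q = \sqrt{\frac{kKp}{q}} \quad\text{and}\quad \kappa_q = \sqrt{\frac{k\log(2|\T|)}{qN}}.
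\]
A set $U \subseteq V$ is a \emph{$q$-model} of $W \subseteq V$ if the function $w = \one_W/q$ satisfies
\[
|H(w) - H(\one_U)| \leq 50\tau_q|H|, \qquad \|w - \one_U\|_H \leq 50\tau_q|H|,
\]
and $\big|w(T) - |U \cap T|\big| \leq 50\kappa_qN$ for every $T \in \T$. A set is \emph{$q$-good} if each of its subsets has a $q$-model.
\end{dfn}

Subsets of $q$-good sets are $q$-good. Every set is $1$-good, being its own $1$-model.

\begin{lemma}
\label{lemma:main}
Let $H$ be $(K,p)$-bounded, let $\T \subseteq \P(V)$ be nonempty, and let $p \leq q \leq 1$.
\begin{enumerate}[(i)]
\item The set $V_q$ is $q$-good with probability at least $1/2$.
\item If $0 < t \leq qN$, then with probability at least $1 - e^{-t}$, the set $V_q$ can be made $q$-good by deleting at most $6\sqrt{tqN}$ vertices.
\item If $q < s \leq 1$ and $t > 0$, then with probability at least $1 - e^{-t}$, the set $V_q$ can be made $s$-good by deleting at most $3t/\log(s/q)$ vertices.
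\end{enumerate}
\end{lemma}

\section{Proof of Lemma~\ref{lemma:main}}
\label{sec:lemma}

We first bound the correlation of random signs with all gradients $\nabla H(h)$ simultaneously. A gradient is an average of gradients of functions supported on a sample of about $pN$ vertices, and on such a sample a union bound is affordable. We then reduce the existence of models to this estimate.

\subsection{Sampling}

\begin{lemma}
\label{lemma:width}
Let $H$ be $(K,p)$-bounded. Let $(y(v),\mu(v))$, $v \in V$, be independent pairs of nonnegative random variables with $\Ex\,y(v)^2 \leq \lambda$, $\mu(v) \leq 1/p$, and $\Ex\,\mu(v) \leq 1 + 1/k$. Then
\[
\Ex\|\sigma y\|_{H,\mu} \leq 6\sqrt{\lambda Kp}\,|H|.
\]
\end{lemma}

\begin{proof}
Given $y$ and $\mu$, let $S$ contain each $v$ independently with probability $p\mu(v)$. The function $\Lambda(h) = \ip{\sigma y}{\nabla H(h)}$ is affine in each coordinate of $h$. For $0 \leq h \leq \mu$, let $h'$ equal $h/(p\mu)$ on $S$ and $0$ elsewhere. Over the choice of $S$, the coordinates of $h'$ are independent and $h'$ has mean $h$, so $\Lambda(h) = \Ex_S\Lambda(h')$. Moreover, $0 \leq h' \leq \one_S/p$, and the maximum of $|\Lambda|$ over this box is attained at a corner. Therefore
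\[
\|\sigma y\|_{H,\mu} \leq \Ex_S\max_{A \subseteq S}|\Lambda(\one_A/p)|.
\]
Let $G = \nabla H(\one_S/p)$, so that $0 \leq \nabla H(\one_A/p) \leq G$ for all $A \subseteq S$. Applying Lemma~\ref{lemma:signs}(i) with $y$ and $S$ fixed, and then the Cauchy--Schwarz inequality, we get
\begin{equation}
\label{eq:width}
\Ex\|\sigma y\|_{H,\mu} \leq \sqrt{2\log 2 \cdot (\Ex|S|+1)}\ \Big(\sum_v\Ex\big[y(v)^2G(v)^2\big]\Big)^{1/2}.
\end{equation}

The pairs $(y(v),\one_S(v))$ are independent, and $P(v \in S) \leq (1+1/k)p$. In particular, $\Ex|S| + 1 \leq 5pN/2$. Since $G(v)$ depends only on $S \setminus \{v\}$, it is independent of $y(v)$. Finally,
\[
\Ex\,G(v)^2 = p^{2-2k}\sum_{e,e' \ni v}P\big((e \cup e') \setminus \{v\} \subseteq S\big) \leq (1+1/k)^{2k}\sum_{e,e' \ni v}p^{1-|e \cap e'|}.
\]
As $(1+1/k)^{2k} < 8$, the sum in~\eqref{eq:width} is at most $8\lambda K|H|^2/N$. The lemma follows, since $40\log 2 < 36$.
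\end{proof}

\subsection{Duality and symmetrisation}

Let $X = V_q$, and obtain $X'$ from $X$ by resampling the status of each vertex independently with probability $1/k$. Let $Z = X \cup X'$ and $D = X \triangle X'$. The pairs $(\one_D(v),\one_Z(v))$ are independent, and
\begin{equation}
\label{eq:DZ}
P(v \in D) \leq 2q/k \quad\text{and}\quad P(v \in Z) \leq (1+1/k)q.
\end{equation}

\begin{lemma}
\label{lemma:duality}
For each $A \subseteq V$, let $\|\cdot\|_A$ be a seminorm on $\R^V$, and suppose that $\|\cdot\|_A \leq \|\cdot\|_{A'}$ whenever $A \subseteq A'$. Then
\[
\Ex\max_{W \subseteq X}\ \min_{f \in [0,1]^V}\|\one_W/q - f\|_X \leq \frac{k}{q}\,\Ex\|\sigma\one_D\|_Z.
\]
\end{lemma}

\begin{proof}
Let $\G_A = \{g \colon \ip{u}{g} \leq \|u\|_A \text{ for all } u\}$. These sets are compact and convex, they increase with $A$, and $\|u\|_A = \max_{g \in \G_A}\ip{u}{g}$. By the minimax theorem, for every $W \subseteq X$,
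\[
\min_{f \in [0,1]^V}\|\one_W/q - f\|_X = \max_{g \in \G_X}\big(\ip{\one_W/q}{g} - g^+(V)\big) \leq \max_{g \in \G_X}\ip{\one_X/q - 1}{g^+}.
\]
The right-hand side does not depend on $W$. Since $\one_X/q - 1 = (k/q)\Ex[\one_X - \one_{X'} \mid X]$ and $\G_X \subseteq \G_Z$, its expectation is at most
\[
\frac{k}{q}\,\Ex\max_{g \in \G_Z}\ip{\one_X - \one_{X'}}{g^+}.
\]
Each vertex is as likely to lie in $X \setminus X'$ as in $X' \setminus X$. Hence, conditioned on $Z$ and $D$, the vector $\one_X - \one_{X'}$ is distributed as $\sigma\one_D$. This conditioning fixes $\G_Z$, so Lemma~\ref{lemma:signs}(ii) completes the proof.
\end{proof}

\subsection{Deducing Lemma~\ref{lemma:main}}

We may assume that $q < 1$. For $A \subseteq V$ and $\theta \in [0,1]$, let $\mu_{A,\theta} = \theta\one_A/q + 1 - \theta$. We apply Lemma~\ref{lemma:duality} to
\[
\|u\|_A = \frac{1}{\tau_q|H|}\int_0^1\|u\|_{H,\mu_{A,\theta}}\,d\theta + \|u\|_*, \quad\text{where}\quad \|u\|_* = \frac{\|u\|_H}{\tau_q|H|} + \frac{\max_{T \in \T}|u(T)|}{\kappa_qN}.
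\]
By~\eqref{eq:DZ}, Lemma~\ref{lemma:width} applies with $y = \one_D$, $\mu = \mu_{Z,\theta}$, and $\lambda = 2q/k$. It gives
\[
\frac{k}{q}\,\Ex\|\sigma\one_D\|_{H,\mu_{Z,\theta}} \leq 6\sqrt{2}\,\tau_q|H| \leq 9\tau_q|H|
\]
for every $\theta$, and the case $\theta = 0$ covers $\|\cdot\|_H$. By Lemma~\ref{lemma:signs}(i),
\[
\frac{k}{q}\,\Ex\max_{T \in \T}|\sigma(D \cap T)| \leq \frac{k}{q}\sqrt{2\log(2|\T|)\,\Ex|D|} \leq 2\kappa_qN.
\]
The expectation in Lemma~\ref{lemma:duality} is thus at most $20$. By Markov's inequality, with probability at least $1/2$, for every $W \subseteq X$ there is an $f \in [0,1]^V$ such that $w = \one_W/q$ satisfies $\|w-f\|_X \leq 40$. Since $0 \leq \theta w + (1-\theta)f \leq \mu_{X,\theta}$, identity~\eqref{eq:path} then gives $|H(w) - H(f)| \leq 40\tau_q|H|$.

It remains to round $f$. Let $U$ and $U'$ be independent random sets, each containing every $v$ independently with probability $f(v)$. Then $P(v \in U \triangle U') \leq 1/2$. By convexity, Lemma~\ref{lemma:width} with $\mu \equiv 1$, and Lemma~\ref{lemma:signs}(i),
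\[
\Ex\|\one_U - f\|_* \leq \Ex\|\one_U - \one_{U'}\|_* = \Ex\|\sigma\one_{U \triangle U'}\|_* \leq \frac{6\sqrt{Kp/2}}{\tau_q} + \frac{\sqrt{N\log(2|\T|)}}{\kappa_qN} \leq 4.
\]
By~\eqref{eq:compare}, any $U$ with $\|\one_U - f\|_* \leq 4$ is a $q$-model of $W$. This proves~(i).

To prove (ii) and (iii), put $s = q$ in case~(ii), and let $d$ be the stated number of deletions. Let $\E$ be the family of sets that cannot be made $s$-good by at most $d$ deletions. If $P(V_q \in \E) \geq e^{-t}$, then Lemma~\ref{lemma:coupling} gives random sets $X \in \E$ and $Y$, with $Y$ distributed as $V_s$, such that $\Ex|X \setminus Y| \leq d/3$. By~(i) and Markov's inequality, with positive probability $Y$ is $s$-good and $|X \setminus Y| \leq d$. Then $X \cap Y$ is $s$-good, which contradicts $X \in \E$. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rate}}
\label{sec:proofs}

Theorem~\ref{thm:main} is trivial for $q = 1$, so we assume that $q < 1$.

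\subsection{Small families}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (a)]
Let $\T = \{V\} \cup \{V \setminus B \colon B \in \B\}$. Then $\kappa_q \leq \sqrt{c}\,\eps$ and $\tau_q \leq \eta/\sqrt{C}$. By Lemma~\ref{lemma:main}(ii), with the required probability $V_q$ becomes $q$-good after deleting at most $6\sqrt{c}\,\eps qN$ vertices. Given $W$ as in the theorem, let $U$ be a $q$-model of what remains of $W$. If $56\sqrt{c} \leq 1$, then $|U| \geq \alpha N$ and $|U \setminus B| \geq \delta N$ for all $B \in \B$. Thus $|H[U]| \geq \xi|H|$, and so $q^{-k}|H[W]| \geq (\xi - 50\tau_q)|H| \geq (\xi-\eta)|H|$, provided that $C \geq 50^2$.
\end{proof}

\subsection{Arbitrary families}

When $\B$ is large, a model of $W$ need not be far from $\B$. We therefore build a dense counterexample directly out of many sparse ones. Being far from $\B$ is preserved by convex combinations, and the next lemma shows that, within each of a few classes of sets, so is spanning few edges. In the rest of this section, $\T = \{V\}$.

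\begin{lemma}
\label{lemma:classes}
Let $H$ be $(K,p)$-bounded, let $\eta \in (0,1]$, and let $200^2kKp/\eta^2 \leq s \leq 1$. The $s$-good sets can be partitioned into at most $\exp(5000KpN/\eta^2)$ classes with the following property. If $W$ belongs to a class $\F$, and $f \in [0,1]^V$ is bounded above by a convex combination of the functions $\one_{W'}/s$, $W' \in \F$, then
\[
H(f) \leq s^{-k}|H[W]| + \eta|H|.
\]
\end{lemma}

\begin{proof}
A standard Gaussian vector $\gamma$ is distributed as $\sigma|\gamma|$, so Lemma~\ref{lemma:width} gives $\Ex\|\gamma\|_H \leq 6\sqrt{Kp}\,|H|$. Apply Lemma~\ref{lemma:net} with $\rho = \eta|H|/4$. The resulting set $\cN$ has at most $2\exp(4608KpN/\eta^2) \leq \exp(5000KpN/\eta^2)$ elements.

Assign to each $s$-good set $W$ a point $z \in \cN$ within distance $\rho$ of the indicator of an $s$-model of $W$, and let the classes be the fibres of this assignment. Since $50\tau_s \leq \eta/4$, inequality~\eqref{eq:compare} gives
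\[
\|\one_W/s - z\|_H \leq \eta|H|/2 \quad\text{and}\quad H(z) \leq s^{-k}|H[W]| + \eta|H|/2.
\]
The first inequality passes to every convex combination $w$ over the class. If $f \leq w$, then $H(f) \leq H(z) + \eta|H|/2$, again by~\eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (b)]
Let $t = (\eps/12)^2qN$ and take the classes given by Lemma~\ref{lemma:classes} with $s = q$. Keep in each class only those $W$ for which $\one_W/q$ is an $(\alpha+\eps/2, \delta+\eps/2, \xi-\eta)$-counterexample. By Lemma~\ref{lemma:main}(ii), with probability at least $1 - e^{-t}$, the set $V_q$ becomes $q$-good after deleting at most $\eps qN/2$ vertices. If this happens and the conclusion of the theorem fails, then $V_q$ contains a member of one of the reduced classes.

We claim that, for each reduced class $\F$, the probability that $V_q$ contains a member of $\F$ is less than $e^{-t}$. Suppose not. For $Y \subseteq V$, let $W(Y)$ be a member $W$ of $\F$ that minimises $|W \setminus Y|$. By Lemma~\ref{lemma:coupling},
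\begin{equation}
\label{eq:close}
\Ex|W(Y) \setminus Y| \leq 2\sqrt{tqN} = \eps qN/6 \quad\text{when $Y$ is distributed as $V_q$}.
\end{equation}

Assume first that $H$ is fractionally stable, and let $f = \Ex[\one_{W(Y) \cap Y}]/q$. Then $0 \leq f \leq 1$ and $f \leq \Ex[\one_{W(Y)}/q]$, so Lemma~\ref{lemma:classes} gives $H(f) < \xi|H|$. By~\eqref{eq:close}, $f(V) \geq (\alpha+\eps/3)N$ and $f(V \setminus B) \geq (\delta+\eps/3)N$ for all $B \in \B$. This contradicts fractional stability.

Assume now that $q \leq \eps/4$. Let $n = \lfloor 1/q \rfloor$, so that $1 - \eps/4 \leq nq \leq 1$. There are pairwise disjoint random sets $Y_1, \ldots, Y_n$, each distributed as $V_q$. By~\eqref{eq:close}, we may fix an outcome with $\sum_i|W(Y_i) \setminus Y_i| \leq n\eps qN/6$. Let $U$ be the disjoint union of the sets $W(Y_i) \cap Y_i$. For every $B \in \B$,
\[
|U \setminus B| \geq nq(\delta+\eps/3)N \geq (1-\eps/4)(\delta+\eps/3)N \geq \delta N,
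\]
and likewise $|U| \geq \alpha N$. But $\one_U \leq \frac1n\sum_i\one_{W(Y_i)}/q$, so Lemma~\ref{lemma:classes} gives $|H[U]| < \xi|H|$. This contradicts stability and proves the claim.

The failure probability is therefore at most $2\exp(5000KpN/\eta^2 - t)$. Since $4 \leq KpN/\eta^2 \leq \eps^2qN/C$, this is at most $e^{-t/2}$ when $C$ is large.
\end{proof}

\subsection{The exponential rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For the first inequality, let $M = \exp(6L/\eps)$, $s = \min\{Mq,1\}$, and $\eta = \eps M^{-k}$. Take the classes given by Lemma~\ref{lemma:classes}, and keep in each only those $W$ for which $\one_W/q$ is an $(\alpha+\eps/2, \delta+\eps/2, \xi-\eps)$-counterexample. With probability at least $1 - e^{-LqN}$, the set $V_q$ becomes $s$-good after deleting at most $\eps qN/2$ vertices. This is trivial if $s = 1$ and follows from Lemma~\ref{lemma:main}(iii) otherwise. For large $C$, there are at most $\frac12e^{\eps qN}$ classes. It thus suffices to show that $V_q$ contains a member of a given reduced class $\F$ with probability at most $\exp(-\min\{\Phi,L\}qN)$.

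If not, then this probability is at least $e^{-t}$ for some $0 < t < \min\{\Phi,L\}qN$. Lemma~\ref{lemma:coupling} gives random sets $X$ and $Y$ such that $X$ always contains some $W(X) \in \F$, the set $Y$ is distributed as $V_s$, and $\Ex|X \setminus Y| \leq \eps qN/6$. (If $s = 1$, then $Y = V$.) Let $f = \Ex[\one_{W(X) \cap Y}]/q$. Then $f(V) \geq \alpha N$ and $f(V \setminus B) \geq \delta N$ for all $B \in \B$. The function $qf/s$ takes values in $[0,1]$ and is at most $\Ex[\one_{W(X)}/s]$. By Lemma~\ref{lemma:classes},
\[
H(f) = (s/q)^kH(qf/s) < (\xi - \eps + M^k\eta)|H| = \xi|H|.
\]
So $f$ is an $(\alpha,\delta,\xi)$-counterexample. Since $qf(v) \leq P(v \in X)$ and $i_q$ increases on $[q,1]$, we obtain $\Phi qN \leq \sum_v i_q(P(v \in X)) \leq t$, a contradiction.

For the second inequality, take a counterexample $f$ that attains $\Phi$ to within $\eps/3$. Now let $M = \exp(1 + 2(L+1)/\eps)$ and $g = \min\{f,M\}$. Since $i_q(x) \geq x(\log(x/q) - 1)$, the sum of those values of $f$ that exceed $M$ is at most $\eps N/2$. Hence $g$ is an $(\alpha-\eps/2, \delta-\eps/2, \xi)$-counterexample.

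Choose random sets $W \subseteq X$, independently for each vertex, with $P(v \in W) = qg(v)$ and $P(v \in X) = q\max\{g(v),1\}$. Then $\Ex|H[W]| < \xi q^k|H|$ and
\[
\operatorname{Var}|H[W]| \leq \sum_{e \cap e' \neq \emptyset}(Mq)^{2k-|e \cap e'|} \leq (Mq)^{2k-1}K|H|^2/N.
\]
By Chernoff's inequality, for each $T \subseteq V$ we have $|W \cap T| < qg(T) - \eps qN/2$ with probability at most $\exp(-\eps^2qN/(8M))$. Recall that $qN \geq C$ and $\log(|\B|+1) \leq qN/C$. By Chebyshev's inequality and the union bound, $\one_W/q$ is an $(\alpha-\eps, \delta-\eps, \xi+\eps)$-counterexample with probability at least $\theta$, where $\theta \to 1$ as $C \to \infty$.

The relative entropy of $X$ with respect to $V_q$ is at most $(\Phi+\eps/3)qN$. By the data processing inequality, it is at least $\theta qN R_q(\alpha-\eps, \delta-\eps, \xi+\eps) - \log 2$. The assertion follows for large $C$.
\end{proof}

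\section{Optimality}
\label{sec:optimal}

\subsection{Proof of Theorem~\ref{thm:optimal}}

Fix positive integers $m$ and $b$. A \emph{block} consists of four disjoint $b$-element sets $A^+$, $A^-$, $D^+$, $D^-$. A \emph{unit} consists of $m^3$ disjoint blocks together with \emph{ballast}, which is made of $m$ further disjoint complete $3$-partite $3$-uniform hypergraphs with parts of size $m^2b$. The remaining edges of the unit are all triples $\{x,y,z\}$ in which $x \in A^+$ and $y \in A^-$ belong to the same block and $z$ belongs to any of the sets $D^\pm$ of the unit. A unit has $7m^3b$ vertices and $m^7b^3 + 2m^6b^3$ edges.

Let $H$ be the disjoint union of $n$ units, where $n \to \infty$, and let $p = 1/(m^2b)$. Within a unit, the sum of the squared degrees of $j$-element sets is $O(m^{11}b^5)$, $O(m^9b^4)$, and $O(m^7b^3)$ for $j = 1, 2, 3$, respectively. In each case this is $O(p^{j-1}m^{11}b^5)$. Since $|H|^2/N \geq nm^{11}b^5/7$, the hypergraph $H$ is $(K,p)$-bounded for an absolute constant $K$.

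Index the blocks by $i \in \{1,\ldots,R\}$, where $R = nm^3$, so that $N = 7Rb$. Given $f \in [0,1]^V$, let $a_i^\pm$ be the average of $f$ on $A_i^\pm$, and let $d_i$ be its average on the union of all sets $D^\pm$ in the unit of block $i$. Writing $\avg$ for the average over $i$, we have
\begin{equation}
\label{eq:count}
H(f) \geq 2nm^6b^3\avg(a_i^+a_i^-d_i) \geq \frac{2}{3m}\avg(a_i^+a_i^-d_i)\,|H|.
\end{equation}
In both settings below, $b$ is chosen last, and large enough that $q \leq \eps/4$.

\medskip
\noindent\textbf{Setting (i).} Let $m = \lfloor 1/(5\eta) \rfloor$, $q = 1/(10b) = m^2p/10$, and $\delta = 3.6/7$. Let $\B = \{B\}$, where $B$ is the set of all ballast vertices. If $f(V \setminus B) \geq \delta N$, then $\avg(a_i^+ + a_i^- + 2d_i) \geq 3.6$, and so
\[
\avg(a_i^+a_i^-d_i) \geq 1 - \avg\big((1-a_i^+) + (1-a_i^-) + (1-d_i)\big) \geq 0.6.
\]
By~\eqref{eq:count}, $H(f) \geq 2\eta|H|$, as required.

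Obtain $W$ from $V_q \setminus B$ by deleting $A_i^+$ whenever $V_q$ meets $A_i^-$. This set is independent. The blocks contribute independently to $|W|$, each with mean at least $4qb - (qb)^2 = 3.9qb$. Since $(\delta+\eps)qN = (3.6+7\eps)qbR$, the law of large numbers completes the proof.

\medskip
\noindent\textbf{Setting (ii).} Let
\[
m = \Big\lfloor \frac{1}{10^6\eta} \Big\rfloor, \qquad \ell = \Big\lfloor \frac{1}{1400\eps} \Big\rfloor, \qquad q = \frac{64\ell^2}{b} = 64\ell^2m^2p, \qquad \delta = \frac17\Big(1 + \frac{1}{200\ell}\Big),
\]
where $\ell$ divides $b$. For small $c_0$, we have $m \geq 1$, $\ell \geq 10^5$, and $q \geq c_0p/(\eps\eta)^2$. Split each $A_i^\pm$ into $\ell$ equal parts $A_{i,1}^\pm, \ldots, A_{i,\ell}^\pm$. Let $\B$ consist of the complements of the sets
\[
\bigcup_{i=1}^R\big(D_i^{s_i} \cup A_{i,j}^{s_i}\big), \qquad 1 \leq j \leq \ell, \quad s \in \{+,-\}^R.
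\]
For large $n$, we have $\log|\B| \leq R = qN/(448\ell^2) = O(\eps^2qN)$. For every $f$,
\begin{equation}
\label{eq:distance}
\min_{B \in \B}f(V \setminus B) = \min_j\sum_{i=1}^R\min_\pm\big(f(D_i^\pm) + f(A_{i,j}^\pm)\big).
\end{equation}

Suppose that $f \in [0,1]^V$ and that~\eqref{eq:distance} is at least $\delta N$. Bounding $f(D_i^\pm)$ by $b$ and averaging over $j$ gives $\avg\min\{a_i^+,a_i^-\} \geq 1/200$, and hence $\avg(a_i^+a_i^-) \geq 200^{-2}$. Bounding instead $f(A_{i,j}^\pm)$ by $b/\ell$ gives $\avg d_i \geq 1 - 1/\ell$. Thus $\avg(a_i^+a_i^-d_i) \geq 200^{-2} - 1/\ell \geq 10^{-5}$, and $H(f) \geq 2\eta|H|$ by~\eqref{eq:count}.

Now let $\Delta_i^\pm = |V_q \cap D_i^\pm|$, and let $s_i$ be a sign for which this number is smallest. The set
\[
W = V_q \cap \bigcup_i\big(D_i^+ \cup D_i^- \cup A_i^{s_i}\big)
\]
is independent. For $f = \one_W$ and fixed $j$, the summands in~\eqref{eq:distance} are independent copies of
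\[
Q = \max\{\Delta^+,\Delta^-\} - (|G| - Y)^+,
\]
where $\Delta^+$, $\Delta^-$ have distribution $\mathrm{Bin}(b,q)$, $G = \Delta^+ - \Delta^-$, and $Y$ has distribution $\mathrm{Bin}(b/\ell,q)$. The variance $\nu$ of $G$ lies between $64\ell^2$ and $128\ell^2$, and $\Ex G^4 \leq 3\nu^2 + \nu \leq 4\nu^2$. By H\"older's inequality, $\Ex|G| \geq \sqrt{\nu}/2 \geq 4\ell$, so $\Ex\max\{\Delta^+,\Delta^-\} \geq qb + 2\ell$. As $\Ex Y = 64\ell$,
\[
\Ex(|G| - Y)^+ \leq \frac{\Ex G^2}{4\Ex Y} + \Ex|Y - \Ex Y| \leq \frac{\ell}{2} + 8\sqrt{\ell} \leq \ell.
\]
Hence $\Ex Q \geq qb + \ell = (1 + \frac{1}{64\ell})qb$, whereas $(\delta+\eps)qN \leq (1 + \frac{1}{100\ell})qbR$. The law of large numbers, applied to each of the $\ell$ values of $j$, completes the proof. \qed

\subsection{The proviso in case (b) and the failure probability}

\begin{prop}
There are fixed $\delta, \xi, \eps, \eta > 0$ and, for arbitrarily large $N$, families $\B$ such that the complete graph $H = K_N$ is $(12,1/N)$-bounded and $(0,\delta,\xi)$-stable, but the conclusion of Theorem~\ref{thm:main} with $q = 2/3$ fails with probability $1 - o(1)$.
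\end{prop}

\begin{proof}
Boundedness is immediate. Let $\rho = 20^{-10}$, and let $u = \rho N$ be a multiple of $10$. Choose $3^u$ independent uniformly random $u$-element subsets of $V$. Two of them share at least $u/10$ elements with probability at most $2^u\rho^{u/10} = 10^{-u}$. Each lies inside a given set of size at least $0.6N$ with probability at least $2^{-u}$. Hence there is a family $\F$ of $u$-element sets with pairwise intersections smaller than $u/10$ such that $V_{2/3}$ contains a member of $\F$ with probability $1 - o(1)$.

Let $\B$ consist of all sets that meet every member of $\F$ in at most $0.9u$ elements. A set with at most $1.7u$ elements meets at most one member of $\F$ in more than $0.9u$ elements, so deleting at most $0.1u$ of its elements puts it in $\B$. Thus $H$ is $(0, 0.12\rho, 2.8\rho^2)$-stable for large $N$. However, every $W \in \F$ satisfies $|W \setminus B| \geq 0.1u = 0.15\rho qN$ for all $B \in \B$, and $|H[W]| \leq 2.25\rho^2q^2|H|$. Take $\eps = 0.03\rho$ and $\eta = \rho^2/2$.
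\end{proof}

Finally, fix $\eps \leq 1/8$ and $q \leq 1/2$, and let $H$ consist of a complete graph on $N/2$ vertices and a set $I$ of $N/2$ isolated vertices. With $\B = \emptyset$, this graph is $(1/2+\eps, 0, \eps^2)$-stable for large $N$. The conclusion of Theorem~\ref{thm:main} with $\eta = \eps^2/2$ fails whenever $|V_q \cap I| \geq (1/2+2\eps)qN$. This binomial tail has probability $\exp(-O(\eps^2qN))$, so the exponent in Theorem~\ref{thm:main} has the right order.

\section{Proofs of the new results}
\label{sec:new}

Let $k = e(F)$ and $p = n^{-1/m_2(F)}$. As $m_2(F) \geq 1$, we have $p \geq 1/n$, and the hypotheses of both theorems force $n \geq C$. In both proofs, $V$ is the edge set of a host graph with $\Theta(n^2)$ edges, and the edges of $H$ are the edge sets of $\Theta(n^{v(F)})$ copies of $F$.

Such an $H$ is $(K,p)$-bounded for some $K$ depending only on $F$. Indeed, let $F' \subseteq F$ be nonempty and have no isolated vertices. There are $O(n^{2v(F)-v(F')})$ pairs of copies whose common edges form a copy of $F'$, and $p^{1-e(F')} \leq n^{v(F')-2}$. So the sum in Definition~\ref{dfn:bounded} is $O(n^{2v(F)-2})$.

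\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $H$ be the hypergraph of copies of $F$ in $K_n$, and let $\B$ consist of the edge sets of the complete $r$-partite graphs on $V(K_n)$, with empty parts allowed. The hypothesis says that $H$ is $(\alpha,\delta,\xi)$-stable. Since $|\B| \leq r^n$ and $\eps^2qn^2 \geq Cn$, case~(a) of Theorem~\ref{thm:main} applies with $\eta = \eps$, provided that $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KLR}]
We may assume that $q = m/n^2 < 1$. Let $V$ be the union of the sets $V_i \times V_j$ over the edges $ij$ of $F$, and let $H$ be the hypergraph of canonical copies of $F$. Thus $N = kn^2$ and $|H| = n^{v(F)}$. Let $\T$ consist of all sets $A \times A'$ with $A \subseteq V_i$, $A' \subseteq V_j$, and $ij \in E(F)$. Set
\[
\gamma = \frac{\delta}{5k}, \qquad L = k + \log(1/\beta), \qquad M = e^{3L/\gamma}, \qquad s = \min\{Mq,1\}.
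\]
Let $J$ be given by Lemma~\ref{lemma:FK} with parameter $\gamma M^{-k-1}$, let $\eps = \gamma/(6J^2)$, and let $C$ be sufficiently large. Since $|\T| \leq k4^n$ and $s \geq Cp \geq C/n$, both $\tau_s$ and $\kappa_s$ are $O(C^{-1/2})$.

By Lemma~\ref{lemma:main}(iii), or trivially if $s = 1$, the set $V_q$ can be made $s$-good by at most $\gamma m$ deletions with probability at least $1 - e^{-Lm}$. Since $\binom{n^2}{m} \geq q^{-m}$ and $(1-q)^{n^2-m} \geq e^{-m}$, each $G \in \G(F,n,m,\eps)$ satisfies
\[
P(V_q = G) = \big(q^m(1-q)^{n^2-m}\big)^k \geq e^{-km}\binom{n^2}{m}^{-k}.
\]
Hence all but at most $\beta^m\binom{n^2}{m}^k$ of these graphs can be made $s$-good by deleting at most $\gamma m$ edges. We show that every such $G$ has enough canonical copies of $F$.

Let $U$ be an $s$-model of what remains of $G$, and let $f = (s/q)\one_U$, so that $0 \leq f \leq M$. Enlarging small sets to size $\lceil \eps n \rceil$ and using regularity shows that $e_G(A,A')/q \leq |A||A'| + 5\eps n^2$ for all $A \times A' \in \T$. Therefore, for large $C$,
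\begin{equation}
\label{eq:G}
q^{-k}|H[G]| \geq H(f) - \gamma|H|,
\end{equation}
and for all $A \times A' \in \T$ and $ij \in E(F)$,
\begin{equation}
\label{eq:upper}
f(A \times A') \leq |A||A'| + 6\eps n^2 \quad\text{and}\quad f(V_i \times V_j) \geq (1-2\gamma)n^2.
\end{equation}

Apply Lemma~\ref{lemma:FK} to $f/M$ on each pair $V_i \times V_j$. We obtain a step function $g$ with $0 \leq g \leq M$ and $|(f-g)(T)| \leq \gamma M^{-k}n^2$ for all $T \in \T$. Replace $f$ by $g$ one pair at a time. When the images of all vertices other than $i$ and $j$ are fixed, the product of the other $k-1$ weights is at most $M^{k-1}$, and it is a nonnegative function on $V_i$ times a nonnegative function on $V_j$. Hence $|H(f) - H(g)| \leq k\gamma|H|$.

By~\eqref{eq:upper}, each of the at most $J^2$ cells in $V_i \times V_j$ contributes at most $6\eps n^2$ to the sum of $(g-1)^+$. So $g' = \min\{g,1\}$ satisfies $g'(V_i \times V_j) \geq (1-3\gamma)n^2$ for every $ij \in E(F)$. Using $\prod_a x_a \geq 1 - \sum_a(1-x_a)$ for $x_a \in [0,1]$, we get $H(g) \geq H(g') \geq (1-3k\gamma)|H|$. Together with~\eqref{eq:G}, this gives
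\[
|H[G]| \geq \big(1 - (4k+1)\gamma\big)q^k|H| \geq (1-\delta)q^kn^{v(F)}. \qedhere
\]
\end{proof}

\end{document}
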